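\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Zariski-Lipman conjecture via flows and residues]{The Zariski-Lipman conjecture for log canonical spaces, via flows and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a log canonical space with locally free tangent sheaf is smooth. It uses the flow of a vector field and the residue theorem on one curve.
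\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Is a complex variety smooth as soon as its tangent sheaf is locally free? The Zariski-Lipman conjecture (\cite{Lip65}) predicts that it is. The answer is known to be positive in the graded case (\cite{Hoc77}), for local complete intersections (\cite{Kal11}), when there are no singularities in codimension $2$ (\cite{vSS85,Fle88}), and for klt spaces (\cite{GKKP11}). A recent preprint announces a counterexample in dimension $2$ (\cite{OAI26}).

The purpose of this note is to simplify the proof of the following theorem, due to Druel \cite[Theorem 1.1]{Dru14} and, independently, to Graf and Kov\'acs \cite[Corollary 1.3]{GK14}.

\begin{thm}\label{thm:main}
A log canonical space whose tangent sheaf is locally free is smooth.
\end{thm}

Druel reduces to surfaces by means of Flenner's theorem \cite{Fle88} and hyperplane sections, and then applies the Camacho-Sad formula. Heuver \cite{Heu15} keeps this reduction and treats surfaces with a lemma of Wahl \cite{Wah85}. Graf and Kov\'acs start from the extension theorem of \cite{GKKP11}, and remove logarithmic poles by cutting down to surfaces and a double induction. Each of these proofs thus rests on a Hodge-theoretic extension theorem for differential forms. Elementary arguments are known for surfaces (\cite[Section 2]{Heu15}, see also \cite[Lemma 5.1]{Cor26}) and for isolated singularities with irreducible exceptional divisor (\cite[Proposition 3.6]{Gra21}). In all these works, the resolution is chosen to be functorial, so that vector fields lift to it.

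The proof below treats all dimensions at once. It needs no extension theorem, no reduction to surfaces and no functorial resolution. Its only deep input is the existence of a log resolution, which already enters the definition of log canonical singularities. There are three steps.
\begin{enumerate}
\item The $1$-forms dual to a basis of vector fields have logarithmic poles, because they are contractions of a volume form with logarithmic poles.
\item They have no poles at all, by the residue theorem on one curve.
\item This is absurd if there is a singular point, because differentiation lowers the order of vanishing.
\end{enumerate}

This outline is the one followed in \cite{GK14} and, for surfaces, in \cite{Heu15}, and the idea of deducing smoothness from the extension of $1$-forms goes back to \cite[(1.6)]{vSS85}. Our contribution lies in the proofs of the first two steps. For (1), we observe that contraction with a vector field preserves logarithmic forms even when the vector field does not lift. The statement needed for (2) is \cite[Theorem 3.1]{GK14}, which we prove by a direct computation.

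\medskip

Section \ref{sec:prelim} fixes the setting. Steps (1), (2) and (3) are carried out in Sections \ref{sec:flows}, \ref{sec:residue} and \ref{sec:proof} respectively. The last section also covers log canonical pairs.

\medskip

\noindent{\bf Notation and conventions.}
A variety is an integral separated scheme of finite type over $\bC$. The tangent sheaf of a variety $X$ is $T_X=\mathscr{D}er_{\bC}(\sO_X)$, and its sections are called vector fields. We write $\iota_v$ for contraction with a vector field $v$.

\section{Preliminaries}\label{sec:prelim}

\begin{say}[Setting]\label{setting}
Let $X$ be a normal affine variety of dimension $n$, and let $Z$ be its singular locus, so that $\dim Z\le n-2$. By Hironaka's theorem (see \cite[Theorem 0.2]{KM98}), there is a projective birational morphism $\pi\colon Y\to X$ from a smooth variety, which is an isomorphism over $X\setminus Z$, and such that $E=\pi^{-1}(Z)$ is a divisor with simple normal crossings. We fix any such $\pi$. We identify $X\setminus Z$ with $Y\setminus E$, and regard functions on $X$ as functions on $Y$. This notation is in force in Sections \ref{sec:prelim} to \ref{sec:residue}.
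\end{say}

\begin{say}[Logarithmic forms]
If $E=\{z_1\cdots z_l=0\}$ in local coordinates, the vector bundle $\Omega^1_Y(\log E)$ has the local basis
$$\frac{dz_1}{z_1},\ldots,\frac{dz_l}{z_l},dz_{l+1},\ldots,dz_n,$$
and $\Omega^p_Y(\log E)$ is its $p$-th exterior power. We call a regular $p$-form on $X\setminus Z$ \emph{logarithmic} if it extends to a section of $\Omega^p_Y(\log E)$. This can be checked in the analytic topology, since a rational function on $Y$ is regular wherever it is holomorphic.

The \emph{residue} of a logarithmic $1$-form along the component $\{z_i=0\}$ of $E$ is the restriction to that component of the coefficient of $dz_i/z_i$. It is a regular function on the whole component, and it is zero exactly when the form has no pole along it. More generally, let $\eta$ and $\eta'$ be rational forms with no pole along $\{z_1=0\}$. The \emph{Poincar\'e residue} of $\frac{dz_1}{z_1}\wedge\eta+\eta'$ is the restriction of $\eta$ to $\{z_1=0\}$. This rational form does not depend on the choice of $z_1$, $\eta$ and $\eta'$.
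\end{say}

\begin{say}[Log canonical singularities]\label{lc}
We refer to \cite[Section 2.3]{KM98} for the general definitions, and use only the following case. Suppose that $X\setminus Z$ carries a nowhere vanishing regular $n$-form $\sigma$. Then $K_X\sim 0$, and the discrepancy of a component of $E$ is the order of $\sigma$ along it. By definition, $X$ is log canonical if and only if all these orders are at least $-1$, that is, if and only if $\sigma$ is logarithmic.
\end{say}

\section{Flows, and contraction of logarithmic forms}\label{sec:flows}

\begin{say}[The flow of a vector field]\label{flow}
Let $v\in H^0(X,T_X)$. Embed $X$ in an affine space, and extend $v$ to a polynomial vector field, which then preserves the ideal of $X$. Along an integral curve, a set of generators of this ideal satisfies a homogeneous linear differential system. Hence an integral curve that starts on $X$ stays on $X$, and $v$ has a holomorphic flow $(s,x)\mapsto\varphi_s(x)$, defined near $\{0\}\times X$ in $\bC\times X$.

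The maps $\varphi_s$ are local biholomorphisms of $X$, so $\varphi_s(x)\in Z$ if and only if $x\in Z$. Differentiating at $s=0$ gives a classical fact (see \cite{Sei67}): if a function $g$ vanishes on $Z$, then so does $v(g)$.
\end{say}

The vector field $v$ may have poles on $Y$, in which case its flow lifts to $Y$ only as a meromorphic map. This is enough to pull back logarithmic forms.

\begin{lemma}\label{lemma:contraction}
If $v\in H^0(X,T_X)$ and $\alpha$ is a logarithmic $p$-form, then $\iota_v\alpha$ is logarithmic.
\end{lemma}

\begin{proof}
Let $U$ be a small coordinate polydisc around a point of $Y$, and let $\bD\subset\bC$ be a small disc around $0$. Set $M=\bD\times U$ and $E_M=\bD\times(E\cap U)$. The holomorphic map
$$\Phi\colon M\to X,\qquad \Phi(s,y)=\varphi_s(\pi(y))$$
satisfies $\Phi^{-1}(Z)=E_M$ by \ref{flow}. Since $Y$ is closed in some $X\times\bP^N$, the map $\Psi=\pi^{-1}\circ\Phi$ is given by $\Phi$ together with a meromorphic map from the manifold $M$ to $\bP^N$. It therefore extends to a holomorphic map $\Psi\colon M\setminus S\to Y$, where $S\subset E_M$ is an analytic subset of codimension at least $2$ in $M$.

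If $z$ is a local equation of a component of $E$, then $z\circ\Psi$ has no zero outside $E_M$. So it is locally a unit times a monomial in the coordinates defining $E_M$, and $\Psi^*(dz/z)$ has logarithmic poles along $E_M$. It follows that $\Psi^*\alpha$ is a section of the vector bundle $\Omega^p_M(\log E_M)$ over $M\setminus S$. By Hartogs' theorem, it extends to $M$.

Contract this section with $\partial/\partial s$ and restrict to $\{0\}\times U$. The result is a section of $\Omega^{p-1}_Y(\log E)$ over $U$. It agrees with $\iota_v\alpha$ on $U\setminus E$, because $\Psi(0,y)=y$ and $\frac{\partial\Psi}{\partial s}(0,y)=v(y)$ there.
\end{proof}

\begin{rem}
If $\pi$ is a functorial resolution, then $v$ lifts to a logarithmic vector field by \cite[Corollary 4.7]{GKK10}, and Lemma \ref{lemma:contraction} is immediate. In that setting, contractions of a volume form appear in \cite[Proposition 6.1]{GKK10} and \cite[Proposition 2.1]{Heu15}. The determinant computation in the proof of \cite[Theorem 5.2]{Dru14} is a dual version of the same idea.
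\end{rem}

\section{An application of the residue theorem}\label{sec:residue}

The next statement is due to Wahl \cite[Lemma 1.3]{Wah85} for surfaces, and to Graf and Kov\'acs \cite[Theorem 3.1]{GK14} in general. We compare the given form with $df/f$ for a suitable function $f$, on a component where the ratio of their residues is largest. The choice of an extremal ratio is borrowed from the usual proofs of the negativity lemma.

\begin{prop}\label{prop:residue}
Every logarithmic $1$-form $\omega$ is regular on $Y$.
\end{prop}

\begin{proof}
Suppose not. Let $E_1,\ldots,E_k$ be the components of $E$ along which $\omega$ has a pole, let $P$ be their union, and let $a_i\in H^0(E_i,\sO_{E_i})\setminus\{0\}$ be the residues of $\omega$.

The variety $Y$ is quasi-projective. Take a hyperplane section $H_0$ of $Y$ containing no $E_i$, and a nonzero regular function $f$ on $X$ that vanishes on $\pi(P\cup H_0)$. On $Y$ we have
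$$\operatorname{div}(f)=m_1E_1+\cdots+m_kE_k+H,$$
where all $m_i>0$, and $H$ is effective and contains no $E_i$. The support of $H$ contains $H_0$, so it meets every complete curve in $Y$.

We now choose the curve. Let $\Sigma\subset P$ be the union of the sets $E_i\cap H$, $E_i\cap E_j$ for $i\neq j$, and $\{a_i=0\}$. Thus $\dim\Sigma\le n-2$. Set $r=\dim\pi(P)\le n-2$, and let $F$ be the fiber of $\pi$ over a general point of an $r$-dimensional component of $\pi(P)$. By the theorem on the dimension of fibers, $\dim(\Sigma\cap F)\le n-2-r$, while every irreducible component $W$ of any $E_i\cap F$ has dimension at least $n-1-r\ge 1$. Hence $W\not\subset\Sigma$. As $W$ is projective, $a_i$ is a nonzero constant on $W$.

Among the finitely many pairs $(i,W)$, choose one for which $|a_i|/m_i$ is largest. After renumbering and multiplying $\omega$ by a constant, we may assume that $i=1$ and that
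\begin{equation}\tag{$*$}\label{eq:max}
a_1=m_1\ \text{ on } W,\qquad |a_j|\le m_j\ \text{ on } E_j\cap F\ \text{ for all } j.
\end{equation}
Let $C$ be the normalization of an irreducible closed curve in $W$ that is not contained in $\Sigma$.

The Poincar\'e residue of $\frac{1}{m_1}\,\omega\wedge\frac{df}{f}$ along $E_1$ is a rational $1$-form on $E_1$, regular outside $\Sigma$. Let $\rho$ be its pull-back to $C$. To compute the residue of $\rho$ at a point $q\in C$ with image $y\in W$, write near $y$
$$f=h\prod_j z_j^{m_j},\qquad \omega=\sum_j \tilde a_j\frac{dz_j}{z_j}+\beta.$$
Here $j$ runs over the indices with $y\in E_j$, the functions $z_j$ and $h$ are local equations of $E_j$ and $H$, the regular function $\tilde a_j$ extends $a_j$, and $\beta$ is a regular form. Since $a_1=m_1$ on $W$, we get
$$\rho=\Big(\frac{dh}{h}+\sum_{j\neq 1}(m_j-\tilde a_j)\frac{dz_j}{z_j}-\beta\Big)\Big|_C.$$
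The residue of $\rho$ at $q$ is therefore
$$\ord_q(h)+\sum_{j\neq1}\big(m_j-a_j(y)\big)\ord_q(z_j).$$
By \eqref{eq:max}, its real part is at least $\ord_q(h)$. Summing over $q$, we find that the sum of the residues of $\rho$ has real part at least $H\cdot C>0$. This contradicts the residue theorem on the smooth projective curve $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Theorem \ref{thm:main} is the case $B=0$ of the following statement.

\begin{thm}\label{thm:pairs}
If $(X,B)$ is a log canonical pair, with $B$ an effective $\bQ$-divisor, and $T_X$ is locally free, then $X$ is smooth.
\end{thm}

\begin{proof}
Suppose that $X$ has a singular point. Shrinking $X$ around it, we may assume that $X$ is affine and that $T_X$ has a basis $v_1,\ldots,v_n$. We use the notation of \ref{setting}. Let $\omega_1,\ldots,\omega_n$ be the dual basis of $1$-forms on $X\setminus Z$, and set $\sigma=\omega_1\wedge\cdots\wedge\omega_n$.

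The form $\sigma$ vanishes nowhere, so $K_X\sim0$ and $B$ is $\bQ$-Cartier. Since $\pi^*B$ is effective, the discrepancies of $X$ are at least those of $(X,B)$. Thus $\sigma$ is logarithmic by \ref{lc}. Up to sign, $\omega_i$ is obtained from $\sigma$ by contracting with all the $v_j$ for $j\neq i$. It is therefore logarithmic by Lemma \ref{lemma:contraction}, and regular on $Y$ by Proposition \ref{prop:residue}.

Fix a component $E_0$ of $E$. Among the nonzero regular functions on $X$ that vanish on $Z$, choose one, $g$, whose order $m\ge1$ along $E_0$ is smallest. The functions $v_i(g)$ also vanish on $Z$ by \ref{flow}. Hence
$$dg=v_1(g)\,\omega_1+\cdots+v_n(g)\,\omega_n$$
vanishes to order at least $m$ along $E_0$, as a section of $\Omega^1_Y$. On the other hand, near a general point of $E_0=\{z=0\}$ we have $g=uz^m$ with $u$ a unit, so $dg=z^{m-1}(mu\,dz+z\,du)$ vanishes to order exactly $m-1$. This is a contradiction.
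\end{proof}

\begin{rem}
The same proof applies to complex analytic spaces. One takes for $X$ a small connected Stein neighborhood of the given point, over which a projective resolution as in \ref{setting} exists. The function $f$ in Proposition \ref{prop:residue} is then provided by Remmert's proper mapping theorem and Cartan's Theorem A. The statement for varieties over any field of characteristic zero follows from the complex case by the Lefschetz principle.
\end{rem}

\end{document}
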